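\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:T22n}}
\newtheorem*{introB}{Theorem~\ref{thm:Jn}}
\newtheorem*{introC}{Theorem~\ref{thm:small}}
\newtheorem*{introD}{Theorem~\ref{thm:Tnn}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Link Floer homology, annuli and short proofs of link detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Binns and Martin that knot Floer homology detects $T(2,4)$, $T(2,6)$, $T(3,3)$, $L7n1$ and the antiparallel $(2,2n)$ torus links, and that link Floer homology detects $T(2,2n)$ and $T(n,n)$. The first two cases come from a single computation with two-variable polynomials, which shows that knot Floer homology detects the braid-oriented link $T(2,2n)$ for every $n$.
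\end{abstract}

\section{Introduction}

Knot Floer homology \cite{OSknot,Ras} and link Floer homology \cite{OSlink} assign graded vector spaces to an oriented link in $S^3$. An invariant \emph{detects} a link if it takes a different value on every link not isotopic to it. We orient $T(2,2n)$ as the closure of $\sigma_1^{2n}$, and write $J_n$ for the same link with one component reversed. We take $L7n1$ to be the closure of $\sigma_1^3$ together with its axis, with linking number $+2$.

Binns and Martin \cite{BM} proved that knot Floer homology detects $T(2,4)$, $T(2,6)$, $T(3,3)$, $L7n1$ and every $J_n$, and that link Floer homology detects every $T(2,2n)$ and $T(n,n)$. For each of the first four links they reconstruct the link Floer homology by a separate analysis of the generators. Their treatment of $T(n,n)$, $T(3,3)$ and $L7n1$ uses Martin's braid detection theorem \cite{Mar}, and the last two also use the classification of knots with knot Floer homology of rank three. Binns and Dey later showed that knot Floer homology detects $T(2,8)$ and $T(2,10)$, using a version of Ozsv\'ath and Szab\'o's classification of $E_2$-collapsed filtered complexes \cite{BD1}. They also showed that link Floer homology detects $T(n,mn)$, using sutured decompositions \cite{BD2}.

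We reprove all of the detection results of \cite{BM} just listed. The cases $T(2,4)$ and $T(2,6)$, as well as $T(2,8)$ and $T(2,10)$, are contained in the following statement. We have not found it in the literature for $|n|\geq 6$.

\begin{introA}
For every $n\in\Z$, knot Floer homology detects $T(2,2n)$. Hence so does link Floer homology.
\end{introA}

The other results are these.

\begin{introB}
For every $n\in\Z$, knot Floer homology detects $J_n$.
\end{introB}

\begin{introC}
Knot Floer homology detects $T(3,3)$ and $L7n1$.
\end{introC}

\begin{introD}
For every $n\geq1$, link Floer homology detects $T(n,n)$.
\end{introD}

The simplification comes from working with polynomials in place of individual generators. For a link with the knot Floer homology of $T(2,2n)$, the Poincar\'e polynomial of link Floer homology is forced to be $(1+x)(1+y)$ times a sum of $n$ monomials, and the Torres formula and symmetry then identify the monomials. For $T(3,3)$ and $L7n1$, divisibility of the Euler characteristic reduces the problem to the top two Alexander gradings. Every proof ends with the same topological step: a class of Thurston norm zero gives an annulus, so one component is a cable of another. Beyond formal properties and the known homology of the model links, the only input from Floer theory is that it detects the genus and the Thurston norm. We use no braid, fiberedness or trefoil detection and no classification of filtered complexes.

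Several ideas are taken from earlier work. Recognizing $J_n$ by an annulus is the argument of \cite[Section 3]{BM}, where it is credited to Gorsky and noted to appear in work of Liu \cite{Liu}; our Section~\ref{sec:Jn} is essentially that argument. Section~\ref{sec:annuli} adapts the way Binns and Dey extract annuli from the Thurston norm \cite[Section 3]{BD2}. Following the Maslov grading zero generator into sublinks, as in Lemma~\ref{lem:top}, comes from \cite{BM}. Li, Xie and Zhang combined the Torres formula with ranks of link Floer homology in \cite{LXZ}. The applications in \cite{BM} to connected sums and annular Khovanov homology are not revisited here.

Section~\ref{sec:prelim} states the facts we quote, and Section~\ref{sec:annuli} contains the topological step. Sections~\ref{sec:Jn}--\ref{sec:small} treat $J_n$, $T(2,2n)$, $T(n,n)$, and finally $T(3,3)$ and $L7n1$.

\section{Knot Floer homology and link Floer homology}\label{sec:prelim}

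Coefficients are in $\F=\Z/2\Z$. Let $L=L_1\cup\dots\cup L_m$ be an oriented link, and put $l_{ij}=\lk(L_i,L_j)$ and $\ell_i=\sum_{j\neq i}l_{ij}$. The space $\HFL(L)$ has a Maslov grading $M\in\Z$ and Alexander gradings $A=(A_1,\dots,A_m)$, with $A_i\in\Z+\ell_i/2$. Its \emph{support} is the set of $A$ at which it is non-zero. We call $\sum A_i$ the \emph{total grading}.

The space $\HFK(L)$ is obtained by remembering only the total grading and $M+\frac{m-1}{2}$ \cite[Theorem 1.1]{OSlink}. Mirroring $L$ negates both of these gradings, so if $\HFK$ detects a link it also detects the mirror. We write $\doteq$ for equality up to a sign and a monomial, and use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Symmetry} \cite{OSlink}. The ranks of $\HFL(L)$ in gradings $(M,A)$ and $(M-2\sum A_i,-A)$ are equal.

\item[(F2)] \emph{Euler characteristic} \cite[Equation (1)]{OSlink}. For $m\geq2$,
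\[
\chi(L):=\sum_{M,A}(-1)^M\dim\HFL_M(L,A)\,t^A\ \doteq\ \Delta_L(t_1,\dots,t_m)\prod_i(1-t_i).
\]
For a knot, $\chi(L)\doteq\Delta_L$. For $m=2$ and $l_{12}=n>0$, the Torres formula \cite{Tor} says that $\Delta_L(x,1)\doteq(1+x+\dots+x^{n-1})\Delta_{L_1}(x)$, and likewise for $L_2$.

\item[(F3)] \emph{Linking numbers.} Given $m$, the space $\HFK(L)$ determines the Conway polynomial \cite{OSknot}. By Hoste \cite{Hos}, it therefore determines $\sum_\Gamma\prod_{ij\in\Gamma}l_{ij}$, where $\Gamma$ runs over the trees with vertex set $\{1,\dots,m\}$. This is $l_{12}$ for $m=2$, and $l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23}$ for $m=3$.

\item[(F4)] \emph{Sublinks} \cite[Theorem 1.2 and Proposition 7.1]{OSlink}; see also \cite{BG}. Let $V=\F_0\oplus\F_{-1}$, where subscripts are Maslov gradings and all Alexander gradings are zero. Let $L'$ be obtained from $L$ by deleting $r<m$ components. There is a spectral sequence from $\HFL(L)$ to $\HFL(L')\otimes V^{\otimes r}$ whose differentials lower $M$ by one and preserve $A_i$ for each $L_i\subset L'$. On the limit, $A_i$ is the grading of $\HFL(L')$ increased by $\frac12\lk(L_i,L-L')$. There is also a Maslov graded spectral sequence from $\HFL(L)$ to $V^{\otimes(m-1)}$.

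\item[(F5)] \emph{Genus and Thurston norm.} The top Alexander grading of $\HFK$ of a knot is its genus \cite{OSgenus}. Suppose $L$ has no split unknotted component, and let $h$ be the cohomology class of the exterior with value $h_i$ on the $i$th meridian. By \cite[Theorem 1.1]{OSnorm}, the Thurston norm of the dual of $h$ satisfies
\[
\|h\|+\sum|h_i|=2\max\Big|\sum h_iA_i\Big|,
\]
where the maximum is over the support.
\end{itemize}

Applying (F4) with $L'=L_i$, and then (F1) and (F5), gives
\begin{equation}\label{eq:genus}
g(L_i)+\tfrac12|\ell_i|\leq\max|A_i|.
\end{equation}

Table~\ref{tab} records the homology of the model links. The first three rows follow from the formula for alternating links \cite[Theorem 1.3]{OSlink} and the computation for the unlink. For $L7n1$ see \cite[Section 12]{OSlink}, and for $T(3,3)$ see \cite{Lic} or \cite[Theorem 3]{GH}.

\begin{table}[ht]
\centering
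\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
$J_0$ & $(\F_0\oplus\F_{-1})[0]$\\
$J_n$, $n\geq1$ & $\F_1^n[1]\oplus\F_0^{2n}[0]\oplus\F_{-1}^n[-1]$\\
$T(2,2n)$, $n\geq1$ & $\F_0[n]\oplus\bigoplus_{j=1}^{2n-1}\F_{-j}^2[n-j]\oplus\F_{-2n}[-n]$\\
$L7n1$ & $\F_0[3]\oplus\F_{-1}^2[2]\oplus\F_{-2}[1]\oplus(\F_{-2}\oplus\F_{-3})[0]\oplus\F_{-4}[-1]\oplus\F_{-5}^2[-2]\oplus\F_{-6}[-3]$\\
$T(3,3)$ & $\F_0[3]\oplus\F_{-1}^3[2]\oplus\F_{-2}^3[1]\oplus(\F_{-2}\oplus\F_{-3}^3)[0]\oplus\F_{-4}^3[-1]\oplus\F_{-5}^3[-2]\oplus\F_{-6}[-3]$
\end{tabular}
\caption{Link Floer homology of the models. Subscripts give $M$ and brackets give the total grading.}\label{tab}
\end{table}

Suppose that $\HFK(L)\cong\HFK(T)$ for a link $T$ in the table. As in \cite{BM}, $L$ and $T$ have the same number of components. Indeed, the Maslov gradings of $\HFK(L)$ lie in $\Z+\frac{m-1}{2}$, and by (F4) they include $\pm\frac{m-1}{2}$. In each of the first four rows, either the largest Maslov grading of $\HFK(T)$ is $\frac12$ or the smallest is $-\frac12$, so $m=2$. For $T(3,3)$ the largest is $1$ and the rank is even; knots have odd rank, so $m=3$. Thus the row of $T$ also describes $\HFL(L)$.

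\section{Link Floer homology detects cabled components}\label{sec:annuli}

Let $\mu_i$ and $\lambda_i$ be the meridian and Seifert longitude on the torus $T_i=\partial N(L_i)$.

\begin{proposition}\label{prop:cable}
Suppose that $L$ has no split unknotted component and that $l=l_{12}\neq0$. Let $p\neq0$ be coprime to $l$, and suppose that $|pA_1-A_2|\leq\frac{|p|+1}{2}$ on the support of $\HFL(L)$. Then $L_2$ is isotopic, in the complement of the other components, to the curve $p\lambda_1+l\mu_1$ on $T_1$.
\end{proposition}

\begin{proof}
By (F5), the class $h=(p,-1,0,\dots,0)$ has norm zero. So its dual is represented by a properly embedded oriented surface $S$ whose components all have non-negative Euler characteristic. Cap off inessential boundary circles, innermost first, and then join adjacent oppositely oriented boundary circles by annuli. These operations preserve the class of $S$ and the condition on its components. Afterwards $\partial S$ meets each $T_i$ in parallel, coherently oriented, essential circles.

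A Seifert surface for $L_i$ meets the exterior of $L$ in a surface with boundary class $\lambda_i-\sum_{k\neq i}l_{ik}\mu_k$. Hence $\partial S$ represents $p\lambda_1+l\mu_1$ on $T_1$, represents $-\lambda_2-pl\mu_2$ on $T_2$, and represents a multiple of $\mu_k$ on each other $T_k$. The first two classes are primitive, so each is a single circle; call these $c_1$ and $c_2$.

Let $S_0$ be the component of $S$ containing $c_2$. It misses $L_1$, so $\lk(\partial S_0,L_1)=0$. Now $\lk(c_2,L_1)=-l\neq0$, and $\lk(\mu_k,L_1)=0$ for $k\geq3$, so $S_0$ also contains $c_1$. Having non-negative Euler characteristic, $S_0$ is an annulus. Isotope $L_2$ to $-c_2$ inside $N(L_2)$, and then across $S_0$ to $c_1$.
\end{proof}

The \emph{linking graph} of $L$ has vertices $1,\dots,m$ and an edge $ij$ whenever $l_{ij}\neq0$.

\begin{corollary}\label{cor:parallel}
Suppose that $m\geq2$, that the linking graph is connected, and that $|A_i-A_j|\leq1$ on the support for all $i,j$. Then all the $l_{ij}$ are equal to one integer $l\neq0$. If moreover $L_1$ is unknotted, then $L$ is $T(m,ml)$.
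\end{corollary}

\begin{proof}
If $l_{ij}\neq0$, Proposition~\ref{prop:cable} with $p=1$ shows that $L_j$ is the $l_{ij}$-framed push-off of $L_i$, up to isotopy in the complement of the other components. In particular $l_{ik}=l_{jk}$ for $k\neq i,j$. By connectedness, all the linking numbers have a common value $l\neq0$. Thus each $L_1\cup\dots\cup L_j$ is obtained from $L_1\cup\dots\cup L_{j-1}$ by adding a nearby $l$-framed push-off of $L_1$. By induction $L$ consists of $m$ parallel $l$-framed copies of $L_1$, which is $T(m,ml)$ when $L_1$ is the unknot.
\end{proof}

\section{Knot Floer homology detects $J_n$}\label{sec:Jn}

\begin{theorem}\label{thm:Jn}
For every $n\in\Z$, knot Floer homology detects $J_n$.
\end{theorem}

\begin{proof}
By mirroring we may take $n\geq0$. Let $\HFK(L)\cong\HFK(J_n)$. The Maslov gradings of $\HFL(L)$ lie in $[-1,1]$, so by (F4) those of $\HFK(L_i)$ lie in $[0,1]$. The symmetry (F1) changes $M$ by twice the Alexander grading. Hence $\HFK(L_i)$ lies in Alexander grading zero, and both components are unknots.

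If $n\geq1$, then $l_{12}=-n$ by (F3), and $|A_1+A_2|\leq1$ on the support. Proposition~\ref{prop:cable} with $p=-1$ identifies $L_2$ with $-(\lambda_1+n\mu_1)$, so $L$ is $J_n$. If $n=0$, the formula in (F5) for $h=(1,1)$ would read $\|h\|+2=0$. So $L$ has a split component, and is the unlink $J_0$.
\end{proof}

\section{Knot Floer homology detects $T(2,2n)$}\label{sec:T22n}

\begin{theorem}\label{thm:T22n}
For every $n\in\Z$, knot Floer homology detects $T(2,2n)$. Hence so does link Floer homology.
\end{theorem}

Since $T(2,0)=J_0$, we may assume after mirroring that $n\geq1$. Throughout this section $L$ is a link with $\HFK(L)\cong\HFK(T(2,2n))$. It has two components, and $l_{12}=n$ by (F3). Put
\[
Q(x,y)=\sum_{a,b\in\Z}\dim\HFL\big(L,(\tfrac n2-a,\tfrac n2-b)\big)\,x^ay^b.
\]
By Table~\ref{tab}, the generators counted by $x^ay^b$ have Maslov grading $-a-b$, and
\[
Q(t,t)=(1+t)(1+t+\dots+t^{2n-1}).
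\]
By (F2) we can write $Q=(1+x)(1+y)D$, where $D$ is a Laurent polynomial with $D(-x,-y)\doteq\Delta_L(x,y)$.

Next apply (F4) with $L'=L_1$. The differentials preserve $a$ and raise $b$ by one, so they cancel pairs of generators counted by $x^ay^b(1+y)$. The limit is counted by $(1+y)P$, where
\[
P(x,y)=\sum_{a,b}\dim\HFK_{-a-b}(L_1,-a)\,x^ay^b.
\]
Dividing by $1+y$ gives the coefficientwise inequalities
\begin{equation}\label{eq:positive}
(1+x)D\geq P\geq0,\qquad\text{and, exchanging the components,}\qquad(1+y)D\geq0.
\end{equation}
These yield the following two lemmas.

\begin{lemma}\label{lem:monomials}
We have $D=\sum_{k=0}^{n-1}x^{a_k}y^{b_k}$ for integers with $a_k+b_k=2k$. In particular $D\doteq\Delta_L$.
\end{lemma}

\begin{proof}
Both $(1+x)D$ and $(1+y)D$ have non-negative coefficients and become $1+t+\dots+t^{2n-1}$ at $x=y=t$. So each consists of exactly one monomial in each of the degrees $0,\dots,2n-1$. Let $D_j$ be the homogeneous part of $D$ of degree $j$. Then $D_j=0$ unless $0\leq j\leq2n-2$, and for these $j$ both
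\[
D_j+xD_{j-1}\qquad\text{and}\qquad D_j+yD_{j-1}
\]
are monomials with coefficient one. If $D_{j-1}=0$, then $D_j$ is such a monomial. If $D_{j-1}$ is a monomial $u$, the two displayed monomials differ by $xu-yu$. They are therefore $xu$ and $yu$, and $D_j=0$. The first claim follows by induction from $D_{-1}=0$. All terms have even degree, so $D(-x,-y)=D(x,y)$.
\end{proof}

\begin{lemma}\label{lem:unknots}
Both components of $L$ are unknots.
\end{lemma}

\begin{proof}
The Torres formula gives $\sum_ky^{b_k}\doteq(1+y+\dots+y^{n-1})\Delta_{L_2}(y)$. Modulo $y^n-1$ the right side is $\pm(1+y+\dots+y^{n-1})$, because $\Delta_{L_2}(1)=\pm1$. So the $b_k$ are distinct. Consequently, if two monomials of $(1+x)D$ have the same exponent of $y$, their exponents of $x$ differ by at most one.

For the knot $L_1$, the symmetry (F1) says that $P(x,y)=P(x^{-1},y)$. If $x^ay^b$ occurs in $P$, then by \eqref{eq:positive} both $x^ay^b$ and $x^{-a}y^b$ occur in $(1+x)D$. This forces $a=0$. So $\HFK(L_1)$ lies in Alexander grading zero, and $L_1$ is an unknot. The same argument applies to $L_2$.
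\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T22n}]
By Lemma~\ref{lem:unknots} and the Torres formula, the $a_k$ are $n$ consecutive integers in some order. By (F1), the exponents of $x$ in $Q$ are symmetric about $n/2$, so these integers are $0,\dots,n-1$. The same holds for the $b_k$. Since $a_k+b_k=2k$, we find successively that $a_0=b_0=0$, $a_1=b_1=1$, and so on. Therefore
\[
Q=(1+x)(1+y)\big(1+xy+\dots+(xy)^{n-1}\big),
\]
and $|A_1-A_2|\leq1$ on the support. By Corollary~\ref{cor:parallel}, $L$ is $T(2,2n)$. The last assertion of the theorem holds because $\HFL$ determines $\HFK$.
\end{proof}

\section{Link Floer homology detects $T(n,n)$}\label{sec:Tnn}

\begin{theorem}\label{thm:Tnn}
For every $n\geq1$, link Floer homology detects $T(n,n)$.
\end{theorem}

The case $n=1$ is genus detection, so let $n\geq2$. The link $T(n,n)$ is a union of $n$ Hopf fibers. Any two of them cobound an annulus missing the rest, and each bounds a disk meeting the rest in $n-1$ points. By (F5), the support of $\HFL(T(n,n))$ therefore satisfies $|A_i-A_j|\leq1$ and $|A_i|\leq\frac{n-1}{2}$. To fix the chirality we use one fact from the computation in \cite{Lic,GH}: the Maslov grading zero part lies in Alexander grading $(\frac{n-1}{2},\dots,\frac{n-1}{2})$.

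\begin{proof}[Proof of Theorem~\ref{thm:Tnn}]
Let $\HFL(L)\cong\HFL(T(n,n))$. The sum over trees in (F3) is non-zero for $T(n,n)$, hence for $L$, so the linking graph of $L$ is connected. By Corollary~\ref{cor:parallel}, all the linking numbers equal some $l\neq0$. Inequality \eqref{eq:genus} becomes
\[
g(L_1)+\tfrac{n-1}{2}|l|\leq\tfrac{n-1}{2},
\]
so $L_1$ is unknotted and $l=\pm1$. By (F4), $\HFL(L)$ has a generator with $M=0$ and $A_1=\frac{n-1}{2}l$, so $l=1$. Corollary~\ref{cor:parallel} now shows that $L$ is $T(n,n)$.
\end{proof}

\section{Knot Floer homology detects $T(3,3)$ and $L7n1$}\label{sec:small}

\begin{theorem}\label{thm:small}
Knot Floer homology detects $T(3,3)$ and $L7n1$.
\end{theorem}

We treat the two links together. Let $L$ have the knot Floer homology of $L7n1$, so that $m=2$, or of $T(3,3)$, so that $m=3$. Let $\theta\in(\frac12\Z)^m$ be the Alexander grading of the unique generator with $M=0$; its total grading is $3$. Write $e_1,\dots,e_m$ for the standard basis of $\Z^m$. The first lemma locates the generators in the top two total gradings, and the second shows that they control the whole support.

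\begin{lemma}\label{lem:top}
The $m$ generators of total grading $2$ lie at $\theta-e_1,\dots,\theta-e_m$. If $m=2$, then $l_{12}=2$ and, after relabeling, $\theta=(1,2)$. If $m=3$, then all $l_{ij}=1$ and $\theta=(1,1,1)$.
\end{lemma}

\begin{proof}
Let $L'$ be obtained by deleting $r<m$ components. By (F4), $\HFL(L')$ lies in Maslov gradings $[-6+r,0]$ and has a generator with $M=0$. This generator must come from the one at $\theta$, so its gradings are $\theta_i-\frac12\lk(L_i,L-L')$.

Take $L'=L-L_k$. The factor $V$ in (F4) gives a generator of $\HFL(L)$ with $M=-1$ and $A_i=\theta_i$ for all $i\neq k$. By Table~\ref{tab} its total grading is $2$, so it lies at $\theta-e_k$. This proves the first claim.

If the Maslov grading zero generator of $\HFL(L')$ has total grading $s$, then (F1) gives a generator with $M=-2s$. Hence $0\leq2s\leq6-r$. For $L'=L_k$ we have $s=\theta_k-\ell_k/2$, and for $L'=L-L_k$ we have $s=3-\theta_k-\ell_k/2$. Thus
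\begin{equation}\label{eq:theta}
-\theta_k<\ell_k/2\leq\theta_k.
\end{equation}
If $m=2$, then $l_{12}=2$ by (F3). So $\theta_1$ and $\theta_2$ are positive integers with sum $3$.

If $m=3$, put $\sigma=l_{12}+l_{13}+l_{23}$. Summing \eqref{eq:theta} over $k$ gives $-3<\sigma\leq3$. On the other hand, (F3) gives
\[
\sigma^2\geq3(l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23})=9,
\]
with equality only if the three linking numbers agree. So they all equal $1$. Then \eqref{eq:theta} gives $\theta_k\geq1$ for each $k$, and $\theta=(1,1,1)$.
\end{proof}

\begin{lemma}\label{lem:support}
Every non-zero point of the support of $\HFL(L)$ has the form $\pm(\theta-\varepsilon)$ with $\varepsilon\in\{0,1\}^m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top} all the Alexander gradings are integers. In total grading zero, the symmetry (F1) preserves $M$ and negates $A$. So the single generator with $M=-2$ and total grading zero lies at the origin. When $m=2$, so does the single generator with $M=-3$. Apart from the former generator, the total grading determines $M$. Hence there is no cancellation in $\chi(L)$ away from the origin, and it suffices to prove that $\chi(L)$ equals
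\[
\chi'=\sum_{\varepsilon\in\{0,1\}^m}(-1)^{\sum\varepsilon_i}\big(t^{\theta-\varepsilon}+t^{\varepsilon-\theta}\big)
=t^\theta\prod_i(1-t_i^{-1})+t^{-\theta}\prod_i(1-t_i).
\]
The difference $\chi(L)-\chi'$ is divisible by $\prod(1-t_i)$, by (F2). By Lemma~\ref{lem:top} and (F1), it has terms only in total degrees $-1$, $0$ and $1$. In a non-zero multiple of $\prod(1-t_i)$, the highest and lowest total degrees differ by at least $m$. This settles the case $m=3$.

If $m=2$, it follows that $\chi(L)-\chi'=(1-t_1)(1-t_2)G$ with $G$ homogeneous of degree $-1$. The degree zero part of this is $-(t_1+t_2)G$. But $\chi'$ has no terms of degree zero, and neither does $\chi(L)$, since the two generators at the origin cancel. So $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
In both cases $\theta_1=1$ and $\ell_1=2$. Lemma~\ref{lem:support} gives $|A_1|\leq1$ on the support, so $L_1$ is unknotted by \eqref{eq:genus}.

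If $m=3$, then $\theta=(1,1,1)$, and Lemma~\ref{lem:support} gives $|A_i-A_j|\leq1$. All the linking numbers are $1$, so $L$ is $T(3,3)$ by Corollary~\ref{cor:parallel}.

If $m=2$, the non-zero points of the support are among $\pm(1,2)$, $\pm(0,2)$, $\pm(1,1)$ and $\pm(0,1)$. Hence $|3A_1-A_2|\leq2$. By Proposition~\ref{prop:cable} with $p=3$, the component $L_2$ is the curve $3\lambda_1+2\mu_1$ on the boundary of a neighborhood of the unknot $L_1$. This is the closure of $\sigma_1^3$ with axis $L_1$, so $L$ is $L7n1$.
\end{proof}

\end{document}
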